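\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\cU}{{\cal U}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{\bf Local Conserved Charges of Perturbed WZW and Affine Toda Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the complete Lie algebra of local conserved charges of positive spin in
the level one $SU(2)$ and $SU(3)$ WZW models perturbed by the fundamental
primary. It is the positive part of the twisted affine algebra $A_2^{(2)}$,
respectively $D_4^{(3)}$, plus one central singlet of each spin prime to 6.
These two models are exceptional members of a family of affine Toda theories of
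arbitrary type, in which the longest exponents have norm $2/N$. For the regular
members we prove that the local charges form the nilpotent subalgebra of the
dual affine algebra plus a centre. For the sine-Gordon model this gives the
chiral half of the affine symmetry conjectured by LeClair and Nemeschansky, and
shows that the only other charges are those of KdV. The proofs cover all spins
and use no scattering data.
\end{abstract}

\section{Introduction}

Zamolodchikov \cite{zam} gave a criterion for a holomorphic field $P(z)$ of a
2d CFT to define an integral of motion (IM) of the perturbed theory
\begin{equation}
S=S_{CFT}+g\int\Phi(z,\bar z)\,d^2z .
\label{action}
\end{equation}
The residue of the operator product of $P$ with $\Phi$ has to be a total
derivative. The solutions form a Lie algebra graded by spin. Counting states or
computing operator products can exhibit its first few elements, but neither
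method tells what the whole algebra is.

Vaysburd \cite{vay} noticed that this algebra is noncommutative in the level one
$SU(2)$, $SU(3)$ and $SO(2n)$ WZW models perturbed by the primary in the
defining representation. These are the $p\to\infty$ limits of his integrable
perturbations of $W$ minimal models. For $SU(2)$ he proved by counting that a
quintet of spin 3 is conserved. He listed multiplets of higher spin, and
identified them through their action on asymptotic states with generators of
$A_2^{(2)}$, $D_4^{(3)}$ and $A_{2n-1}^{(2)}$. He left open what the full
algebra of the charges is. The $SO(2n)$ model is free, and its charges were also
found in \cite{aass}. Nonlocal charges at finite $p$ were constructed in
\cite{bab}.

The same question arises in affine Toda theories (ATT) at imaginary coupling. At
generic coupling there are the commuting IM of Feigin and Frenkel \cite{FF}, and
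the nonlocal charges of Bernard and LeClair \cite{BL}, which obey quantum Serre
relations \cite{FL}. At the reflectionless points of the sine-Gordon (SG) model
the nonlocal charges become local. LeClair and Nemeschansky \cite{LN}
conjectured that they generate $A_1^{(1)}$, and checked that the first few
predicted currents exist. Additional neutral IM at these points were studied by
Freeman, Hornfeck and West \cite{FHW}. Vitchev \cite{vit} recently computed the
first of them at the $SU(2)$ point, in a finite range of spins.

Serre relations show only that the charges generate some quotient of the
expected algebra. Two things remain to be proved: that no commutator vanishes
unexpectedly, and that there are no other local charges. We prove both, for ATT
of every affine type and for the two interacting WZW models.

In Section 2 we define the models and state the result for ATT. In Section 3 we
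treat a single exponent, using the known structure of Fock modules at central
charge $c_{1,N}$. The idea of letting the dual screening operators act on the
kernel of the original ones comes from logarithmic $W$-algebras \cite{AM,FT},
where the root system is finite. In Section 4 we apply it to an affine root
system, where it allows us to lower the spin of any IM of nonzero weight until a
generator is reached. In Section 5 we study the centre. In Section 6 we turn to
the WZW models and prove that the multiplets listed in \cite{vay} all exist, obey
the twisted affine relations as operators, and exhaust the IM of positive spin.

\section{Exponential perturbations of lattice models}

Let $\phi$ be a chiral boson with $l$ components,
$\phi^a(z)\phi^b(w)\sim\delta^{ab}\log(z-w)$, and put $u=\partial\phi$. For
$\gamma\in{\mathbb R}^l$ we call $(\gamma,\gamma)$ the norm of $\gamma$. The
field $e^\gamma={:}\exp(\gamma,\phi){:}$ has dimension $(\gamma,\gamma)/2$. The
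Fock module $\pi_\gamma$ consists of the fields
$P(u,\partial u,\dots)e^\gamma$, and we say that they have weight $\gamma$. For
any space $M$ on which $\partial$ acts we write $\overline M=M/\partial M$, and
$\int P$ for the class of $P$.

Fix an affine Cartan matrix $A=(a_{ij})_{i,j=0}^l$, twisted or not, and vectors
$\mu_0,\dots,\mu_l$ spanning ${\mathbb R}^l$ with
$2(\mu_i,\mu_j)/(\mu_i,\mu_i)=a_{ij}$. They obey one linear relation, whose
coefficients are positive. So for every $\gamma\neq0$ the numbers
$(\gamma,\mu_i)$ take both signs.

The common scale of the $\mu_i$ is the coupling constant. We assume that the
longest of them have norm $2/N$ with an integer $N\geq2$. For $A_1^{(1)}$ we
assume $N\geq3$, which excludes the free fermion point. Then
$(\mu_i,\mu_i)=2/N_i$, where $N_i$ is a multiple of $N$, and
\begin{equation}
a_{ij}=N_i(\mu_i,\mu_j),\qquad 1-N_i\leq a_{ij}\leq0\quad(i\neq j).
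\label{range}
\end{equation}
The inequality holds because $-a_{ij}\leq N_i/N$ in all types but $A_1^{(1)}$.
The dual vectors
$$
\lambda_i=-N_i\mu_i
$$
have the transposed Cartan matrix. They generate an even lattice $\Lambda_{min}$
of minimal norm $2N$.

Let $\Lambda\supset\Lambda_{min}$ be any even lattice with
$(\Lambda,\mu_i)\subset{\mathbb Z}$ for all $i$. Our holomorphic fields form the
lattice vertex algebra $V=\bigoplus_{\gamma\in\Lambda}\pi_\gamma$. The space
$\overline V$ is a Lie algebra with bracket
$[\int P,\int P']=\int P_{(0)}P'$, where $P_{(0)}$ is the residue of $P(z)$. It
is graded by weight and by spin, the spin of $\int P$ being the dimension of $P$
minus one. We discard the constant $\int1$. In the same way $\overline V$ acts
on $\overline M$ for every $V$-module $M$, in particular for
$M=\bigoplus_{\gamma\in\Lambda}\pi_{\gamma+\mu_i}$. Cocycle factors only
multiply maps between Fock modules by nonzero constants, and we omit them.

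The ATT is the perturbation (\ref{action}) with
$\Phi=\sum_ie^{\mu_i}(z)\,\bar e^{-\mu_i}(\bar z)$. By Zamolodchikov's criterion
its algebra of local IM is
\begin{equation}
I=\Big\{X\in\overline V:\ X\cdot\int e^{\mu_i}=0,\quad i=0,\dots,l\Big\}.
\label{defI}
\end{equation}
All our theorems are statements about (\ref{defI}). Higher orders of conformal
perturbation theory add no condition. Indeed, the contribution of
$\mu_{i_1},\dots,\mu_{i_n}$ to $\bar\partial P$ has right dimension
$1-\sum_k(1-1/N_{i_k})$, and this must be at least half the norm of
$\sum_k\mu_{i_k}$. For $n\geq2$ that is possible only at the free fermion point.

The Bernard--LeClair charges
$$
F_i=\int e^{\lambda_i}
$$
have spin $N_i-1$ and belong to $I$. For $j\neq i$ the product of
$e^{\lambda_i}$ with $e^{\mu_j}$ has no pole, and for $j=i$ its residue is a
total derivative by (\ref{res}) below.

Let $G$ be the affine algebra with the transposed Cartan matrix, and $G_+$ the
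subalgebra generated by its Chevalley generators $e_0,\dots,e_l$. Let $W$ be the
finite Weyl group generated by the reflections $s_i$ in the $\mu_i$, and $h$ its
Coxeter number. Denote by $m(s)$ the number of exponents of $W$ congruent to $s$
modulo $h$.

\claim{Theorem 1}{Suppose that no difference $\mu_i-\mu_j$ is a vector of norm 2
in $\Lambda$. Then $e_i\mapsto F_i$ defines an embedding of $G_+$ in $I$, and
$$
I=G_+\oplus Z ,
$$
where $Z$ is the centre of $I$. The centre has weight zero, and its part of spin
$s$ satisfies $\dim Z_s\leq m(s)$. Equality holds if all exponents of $W$ are
odd and $A\neq A_{2l}^{(2)}$.}

The hypothesis always holds for $\Lambda=\Lambda_{min}$. We shall see in Section
6 that for $N\geq3$ it fails in exactly two cases, the $SU(2)$ and $SU(3)$
models of \cite{vay}.

For the SG model, $G_+$ has a basis $Q^\pm_n$ ($n>0$ odd), $T_n$ ($n>0$ even),
of spin $n(N-1)$, with
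$$
[Q^+_n,Q^-_k]=T_{n+k},\qquad[T_n,Q_k^\pm]=\pm2Q^\pm_{n+k},
$$
and all other brackets zero. These are the relations proposed in \cite{LN} for
one chirality. Theorem 1 says that all these charges are nonzero, and that the
only further ones are the KdV charges, one of each odd spin.

\section{One exponent and the $(1,N)$ model}

In this section we fix $i$ and write $\mu,\lambda,N$ for $\mu_i,\lambda_i,N_i$.
Let $v=(\mu,u)/|\mu|$, and let $u^\perp$ be the remaining components of $u$.
Both $e^\mu$ and $e^\lambda$ are primary of dimension one with respect to
\begin{equation}
T=\frac12{:}v^2{:}+\kappa\,\partial v,\qquad\kappa=\frac{(1-N)|\mu|}2,\qquad
c=1-\frac{6(N-1)^2}N .
\label{T}
\end{equation}
Let $S$ and $F$ be the residues of $e^\mu(z)$ and $e^\lambda(z)$. They commute
with $T$ and with $\partial$. By skew symmetry of the operator product, the
condition $X\cdot\int e^\mu=0$ is equivalent to $SX=0$ modulo $\partial$. Since
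$(\lambda,\mu)=-2$,
\begin{equation}
Se^\lambda=\frac1{1-N}\,\partial e^{\mu+\lambda},\qquad
Fe^\mu=\frac N{N-1}\,\partial e^{\mu+\lambda}.
\label{res}
\end{equation}

We factorize $\pi_\gamma=\cF_x\otimes\pi^\perp_\nu$, where $x=N(\gamma,\mu)$ and
$\nu$ is the part of $\gamma$ orthogonal to $\mu$. The top vector of $\cF_x$ has
$T$-dimension $h_x=x(x+2N-2)/4N$. For integers $m$ and $1-N\leq y\leq0$ put
$U^y_m=\cF_{mN+y}$, so that
$$
F:U^y_m\to U^y_{m-2},\qquad S:U^0_m\to U^{2-N}_{m+1}.
$$
Let $L(h)$ denote the irreducible Virasoro module. We use three known facts,
which go back to Feigin and Fuchs \cite{FeFu} and Felder \cite{felder}. For the
first two see \cite[Theorems 1.1 and 1.2]{AM}, and for the third
\cite[Section 2.3]{CMY}. In the sums $n\equiv m$ modulo 2.

\begin{itemize}
\item[(F1)] The maximal semisimple submodule of $U^y_m$ is
$K^y_m\cong\bigoplus_{n\geq|m|}L(h_{y+nN})$. For $k\geq0$ the map
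$F^k:K^y_k\to K^y_{-k}$ is bijective.
\item[(F2)] The quotient $C^y_m=U^y_m/K^y_m$ is zero for $y=1-N$. Otherwise it
is $\bigoplus_{n\geq\max(-m,m+2)}L(h_{y-nN})$. For $k\geq0$ the map
$F^{k+1}:C^y_k\to C^y_{-k-2}$ is bijective.
\item[(F3)] On $U^0_m$ the operator $S$ has kernel $K^0_m$ and image
$K^{2-N}_{m+1}$.
\end{itemize}

We need their consequences modulo total derivatives. Fix $\nu$, and let
$\cU,\cK,\cC$ be the tensor products of $U,K,C$ with $\pi^\perp_\nu$.

\claim{Lemma 1}{Let $k\geq1$.

(a) If $X\in\overline\cU{}^0_{-k}$ and $SX=0$, then
$X=F^kY+b\int e^\lambda$ with $Y\in\overline\cU{}^0_k$ and $SY=0$. The constant
$b$ is zero unless $X$ has weight $\lambda$.

(b) An element of $\overline\cU{}^y_k$ killed by $F^k$ is a multiple of
$\int e^\mu$.

(c) If $X\in\overline\pi_0$ and $SX=FX=0$, then $X$ has a density in the
subalgebra $L(0)\otimes\pi_0^\perp$ generated by $T$ and $u^\perp$.}

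To prove this we first find the kernel of $\partial$ on $\cC^y_m$. Let
$\partial w=0$. For a field $P\in L(0)\otimes\pi^\perp_0$ the modes $P_{(n)}$
kill $w$ when $n$ is large. The relation $[\partial,P_{(n)}]=-nP_{(n-1)}$ extends
this to all $n\geq0$. So if $w\neq0$, then $\nu=0$ and $w=w'\otimes1$, where
$w'$ is a Virasoro singular vector of dimension zero. Now $h_x$ vanishes only
for $x=0$ and $x=2-2N$. By (F2) the only possibility is $y=2-N$, $m=-1$, with
$w$ a multiple of the class of $e^{\mu+\lambda}$.

The snake lemma gives the exact sequence
$$
\ker(\partial|_{\cC})\to\overline\cK\to\overline\cU\to\overline\cC\to0 .
$$
Hence $\overline\cK{}^y_m\to\overline\cU{}^y_m$ is injective with one exception.
For $y=2-N$, $m=-1$, $\nu=0$ its kernel is spanned by
$\partial e^{\mu+\lambda}$. Note also that the bijections in (F1) and (F2)
commute with $\partial$, so they remain bijections modulo $\partial$.

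In case (a) let $P$ be a density of $X$. Then $SP$ lies in $\cK^{2-N}$ and is a
derivative in $\cU^{2-N}$. By the last paragraph and (\ref{res}),
$S(P-be^\lambda)\in\partial\cK^{2-N}$ for some $b$. By (F3) this equals
$S\partial P'$ for some $P'$. So $P-be^\lambda-\partial P'$ lies in
$\cK^0_{-k}=F^k\cK^0_k$, which proves (a).

In case (b) the image of the element in $\overline\cC{}^y_k$ is killed by
$F^{k+1}$, so it is zero. The element therefore comes from some
$Y\in\overline\cK{}^y_k$, and $F^kY$ lies in the kernel of
$\overline\cK\to\overline\cU$. Outside the exceptional case this gives $F^kY=0$
and $Y=0$. In the exceptional case $k=1$, and by (\ref{res}) $FY$ is a multiple
of $Fe^\mu$. Since $e^\mu$ is proportional to $Sv$, it lies in $K_1^{2-N}$. By
(F1), $Y$ is a multiple of $e^\mu$.

In case (c) the argument for (a) shows that $X$ comes from
$\overline\cK{}^0_0$. Its image under $F$ vanishes already in
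$\overline\cK{}^0_{-2}$, since that space embeds in $\overline\cU{}^0_{-2}$. By
(F1), $K^0_0=L(0)\oplus FK^0_2$. The operator $F$ kills the first summand and
maps the second bijectively onto $K^0_{-2}$. So $X$ comes from the first
summand.

\section{Noncommuting charges of affine Toda theories}

We prove here the decomposition $I=G_+\oplus Z$. In view of Section 6 we begin
with any vectors $\gamma_0,\dots,\gamma_l\in\Lambda$ whose Cartan matrix is
affine. Let $H_+$ be the nilpotent subalgebra of the corresponding affine
algebra $H$. For $\gamma_i=\lambda_i$ it is $G_+$.

The charges $\int e^{\gamma_i}$ satisfy the Serre relations for dimensional
reasons. Let $(\gamma_i,\gamma_i)=2n$ and $(\gamma_i,\gamma_j)=-an$. Applying
$\ad\int e^{\gamma_i}$ to $\int e^{\gamma_j}$ a total of $a+1$ times raises the
dimension by $(a+1)(n-1)$. The lowest dimension in
$\pi_{\gamma_j+(a+1)\gamma_i}$ exceeds that of $e^{\gamma_j}$ by $(a+1)n$, so
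the result is zero. The Serre relations define $H_+$
\cite[Theorem 9.11]{kac}, and we obtain a homomorphism
$$
\iota:H_+\to\overline V,\qquad e_i\mapsto\int e^{\gamma_i}.
$$

The next statement lowers the spin of an IM of nonzero weight. It does not use
the hypothesis of Theorem 1.

\claim{Lemma 2}{Let $X\in I$ have definite spin and weight $\gamma\neq0$. Then
\begin{equation}
X=bF_i+(\ad F_i)^kY
\label{descent}
\end{equation}
for some $i$, $b$ and $k\geq1$, where $Y$ has nonzero weight and smaller spin
than $X$. Either $Y\in I$, or $Y$ is a multiple of $\int e^{\mu_i-\mu_j}$ and
$\mu_i-\mu_j$ is a vector of norm 2 in $\Lambda$.}

Choose $i$ with $(\gamma,\mu_i)=-k<0$. Lemma 1(a) gives (\ref{descent}) with
$Y\cdot\int e^{\mu_i}=0$. The weight of $Y$ is
$\gamma-k\lambda_i=s_i\gamma\neq0$, and its spin is less than that of $X$ by
$k(N_i-1)$. Let $j\neq i$. Since $F_i$ and $X$ annihilate $\int e^{\mu_j}$,
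$$
F_i^k\Big(Y\cdot\int e^{\mu_j}\Big)=(X-bF_i)\cdot\int e^{\mu_j}=0 .
$$
The vector in brackets lies in $\overline\cU{}^y_k$ with $y=a_{ij}$, which is in
the allowed range by (\ref{range}). By Lemma 1(b) it is a multiple of
$\int e^{\mu_i}$. If it vanishes for all $j$, then $Y\in I$. Otherwise the
density of $Y$ has weight $\mu_i-\mu_j$ and dimension $1+1/N_i-1/N_j$.
Dimensions in $V$ are integers, so this dimension is 1. A field of dimension 1
and nonzero weight is a multiple of an exponent of norm 2. This proves the
lemma.

Under the hypothesis of Theorem 1 the second alternative does not occur.
Induction on the spin gives
\begin{equation}
I_\gamma\subset\iota(G_+)\qquad\hbox{for all weights }\gamma\neq0 .
\label{charged}
\end{equation}

To show that $\iota$ has no kernel we use the principal realization
\cite[Chapter 8]{kac}
\begin{equation}
H_+=\bigoplus_{j>0}\fa_{j\bmod M}\,t^j .
\label{loop}
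\end{equation}
Here $\fa$ is a simple finite dimensional Lie algebra graded by
${\mathbb Z}/M$, and $j$ is the height of a root. The subalgebra $\fa_0$ is
abelian of dimension $l$, and it acts on $e_i$ with weight $\gamma_i$. Its
centralizer in $\fa$ is a Cartan subalgebra. So the part $H_+^0$ of weight zero,
which is the sum of the imaginary root spaces, is abelian.

\claim{Lemma 3}{Suppose that $\iota(H_+)$ contains all the $F_i$. Then
$\overline V$ has a finite dimensional representation $\rho$ in which
$\rho\iota(H_+)$ is not solvable. Let $\fs$ be the quotient of
$\rho\iota(H_+)$ by its radical. The projection $\theta:H_+\to\fs$ kills no
nonzero element of definite height, and $\iota$ is injective.}

We let the charges act on the cylinder. By Zhu's change of coordinates
\cite[Section 4.2]{zhu}, $\overline V$ acts on each eigenspace of the standard
$L_0$ in $V$. A primary density $P$ of dimension $\Delta$ acts as the residue of
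$z^{\Delta-1}P(z)$. Let $\rho$ be this action on the eigenspace which contains
$e^\gamma$ for some nonzero $\gamma\in\Lambda$.

Choose $i$ with $(\gamma,\mu_i)=n>0$. The vector $\rho(F_i)^ne^\gamma$ has
weight $s_i\gamma$ and the same dimension as $e^\gamma$, so it is a multiple of
$e^{s_i\gamma}$. Up to a nonzero factor the coefficient is the constant term
$$
{\rm CT}\prod_{1\leq a\neq b\leq n}\Big(1-\frac{z_a}{z_b}\Big)^{N_i}
=\frac{(nN_i)!}{(N_i!)^n}\neq0 ,
$$
by Dyson's identity \cite{good}. The step can be repeated with $s_i\gamma$ in
place of $\gamma$, as often as we like. Thus there are arbitrarily long nonzero
products of the operators $\rho(F_i)$. Each $\rho(F_i)$ is nilpotent, because it
shifts the weight. If $\rho\iota(H_+)$ were solvable, Lie's theorem would make
all $\rho(F_i)$ strictly triangular in one basis, and long products would
vanish. So $\fs\neq0$.

Now let $\theta(xt^j)=0$ with $0\neq x\in\fa_j$. The brackets
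$[y_1,[\dots[y_n,x]]]$ with $n\geq1$ and homogeneous $y_k$ span a nonzero ideal
of $\fa$, so finitely many of them span $\fa$. Each of these, multiplied by any
sufficiently high power of $t$ allowed in (\ref{loop}), lies in the ideal
generated by $xt^j$. Hence $\theta$ kills all elements of large height and $\fs$
is nilpotent, which is a contradiction.

Finally, a root of $H$ is determined by its weight and spin, since the imaginary
root $\delta$ has weight zero and positive spin. The kernel of $\iota$ is
therefore graded by height, and so it is zero. This proves Lemma 3.

We now take $H=G$ and identify $G_+$ with its image. It remains to treat IM of
weight zero. None of them has spin zero, because the $\mu_i$ span
${\mathbb R}^l$. Define
$$
Z=\{X\in I_0:\ [F_i,X]=0\hbox{ for all }i\}.
$$
This subalgebra commutes with $G_+$. It meets $G_+$ trivially, since we have
just seen that a nonzero graded ideal of $G_+$ has finite codimension.

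Let $X\in I_0$ have definite spin. By (\ref{charged}), $[X,F_i]\in G_+$, so
$D=\ad X$ is a derivation of $G_+$. It preserves weights and, unless it is zero,
raises the height by a fixed number $q>0$. We claim that $D$ is inner. The
derivations to be excluded are those which involve $t^{q+1}d/dt$.

The commutator with $\rho(X)$ preserves $\rho(G_+)$ and its radical. So $D$
induces a derivation of $\fs$, which equals $\ad\eta$ for a unique
$\eta\in\fs$. The zero modes of $u$ also act on $\fs$, and they commute with
$D$. By uniqueness $\eta$ has weight zero, that is, $\eta\in\theta(G_+^0)$.
Since $G_+^0$ is abelian, $\theta(DG^0_+)=0$. Lemma 3 now gives
$$
DG_+^0=0 .
$$

If $x\in G_+$ has nonzero weight, then $t^Mx=[\xi t^M,x]$ for a suitable
$\xi\in\fa_0$. Therefore $D(t^Mx)=t^MDx$. Such elements generate $G_+$, and
$t^M[x,x']=[t^Mx,x']$, so $D$ commutes with $t^M$ everywhere. It follows that
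$D(xt^j)=D'(x)t^{j+q}$, where $D'$ is a derivation of $\fa$ independent of $j$.
As $\fa$ is simple, $D'=\ad y$ with $y\in\fa_q$ of weight zero. Then
$X-yt^q\in Z$. Together with (\ref{charged}) this proves $I=G_+\oplus Z$.

\section{Commuting charges of affine Toda theories}

To finish the proof of Theorem 1 we must show that $Z$ is abelian and count its
elements. We grade $\pi_0$ by degree, meaning the number of factors
$\partial^ku^a$ in a monomial. A density of spin $s$ and degree $d$ contains
$s+1-d$ derivatives. Every Wick contraction lowers the degree by two. We call a
point of ${\mathbb C}^l$ regular if it lies on no mirror of $W$.

\claim{Lemma 4}{Let $0\neq X\in Z_s$. Its term of highest degree is
$\int f(u)$, where $f$ is a $W$-invariant polynomial of degree $s+1$. The
gradient of $f$ vanishes at no regular point.}

Write $X=X_d+X_{d-1}+\dots$ with $X_d\neq0$. Fix $i$ and use the notation of
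(\ref{T}). By Lemma 1(c), $X$ has a density which is a normally ordered
differential polynomial $P(T,u^\perp)$. We give $T$ degree two. For a
homogeneous $P_e$, the normally ordered field differs from the commutative
expression $P_e(v^2/2+\kappa\partial v,u^\perp)$ by terms of degree at most
$e-2$.

The substitution $T\mapsto v^2/2$ is injective on differential polynomials, and
it turns $\delta/\delta T$ into $v^{-1}\delta/\delta v$. So if
$P_e(v^2/2,u^\perp)$ is a total derivative, then so is $P_e$, and it can be
traded for terms of lower degree. We may thus assume $P=P_d+P_{d-1}+\dots$, and
then
$$
X_d=\int P_d,\qquad
X_{d-1}=\int\Big(\kappa\,\partial v\,\frac{\delta P_d}{\delta T}+P_{d-1}\Big)
\qquad\hbox{at }T=v^2/2 .
$$
The reflection $s_i$ changes the sign of $v$. Hence $X_d$ is $W$-invariant and
\begin{equation}
(1-s_i)X_{d-1}=(1-N_i)\,Y_{\mu_i},\qquad
Y_\alpha=\int\frac{(\alpha,\partial u)}{(\alpha,u)}
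\Big(\alpha,\frac{\delta X_d}{\delta u}\Big).
\label{cocycle}
\end{equation}
Note that $wY_\alpha=Y_{w\alpha}$ for $w\in W$, and $Y_{-\alpha}=-Y_\alpha$.

Take a reduced word $i_1\dots i_n$ for the translation by $\xi$ in the affine
Weyl group of $A$. Its image in $W$ is the identity, so
$$
\sum_ks_{i_1}\cdots s_{i_{k-1}}(1-s_{i_k})=0 .
$$
We apply this to $X_{d-1}$ and use (\ref{cocycle}). The vectors
$s_{i_1}\cdots s_{i_{k-1}}\mu_{i_k}$ are the projections of the positive real
roots which the inverse translation makes negative. They lie in the finite root
system $R=\bigcup_iW\mu_i$. The real roots above $\alpha\in R$ form an
arithmetic progression whose step $r_\alpha$ depends only on the norm of
$\alpha$ \cite[Chapter 6]{kac}. So $\alpha$ occurs $|(\alpha,\xi)|/r_\alpha$
times if $(\alpha,\xi)<0$, and does not occur otherwise. With
$N_\alpha=2/(\alpha,\alpha)$ we get
\begin{equation}
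\sum_{\alpha\in R_+}k_\alpha(\alpha,\xi)\,Y_\alpha=0,\qquad
k_\alpha=\frac{N_\alpha-1}{r_\alpha}>0 .
\label{sumrule}
\end{equation}
By linearity this holds for all $\xi$.

Since $W$ is irreducible, we can rescale the $k_\alpha$ so that
$\sum k_\alpha\,\alpha\otimes\alpha$ is the identity. At a regular point $u$
define a commutative product
$$
\xi\circ_u\eta=\sum_{\alpha\in R_+}k_\alpha
\frac{(\alpha,\xi)(\alpha,\eta)}{(\alpha,u)}\,\alpha .
$$
Its unit is $u$. Equation (\ref{sumrule}) says that $X_d$ is conserved by all
the flows
\begin{equation}
\dot u=\xi\circ_u\partial u .
\label{flows}
\end{equation}

This product is known to be associative \cite{ves}. Indeed, the commutator of
two multiplication operators is a rational function of $u$ of degree $-2$, with
at most simple poles on the mirrors. In the residue on the mirror of $\alpha$
the contributions of $\beta$ and $s_\alpha\beta$ cancel, so the commutator is
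zero. At a real regular point $u_0$ the multiplication operators are also real
and symmetric. Hence there are linear coordinates in which $\circ_{u_0}$ is
componentwise multiplication.

Suppose that $X_d$ contains derivatives, that is, $d<s+1$. Put $u=u_0+a$, and
let $X'$ be the nonzero term of lowest order in $a$ of the functional $X_d$. It
contains the same number of derivatives. For $\xi=u_0$ the flow (\ref{flows})
reads $\dot a=\partial a-a\circ_u\partial a$, and its first term preserves every
local functional. Taking lowest orders in $a$, we find that $X'$ is conserved by
$$
\dot a^j=c_j\,\partial a^j\quad(c_j\hbox{ arbitrary}),
\qquad\hbox{and by}\qquad\dot a^j=a^j\partial a^j .
$$
The variational derivatives $E_j=\delta X'/\delta a^j$ therefore satisfy
$\dot E_j=c_j\partial E_j$ and $\dot E_j=a^j\partial E_j$ respectively. The
first set of equations shows that $E_j$ depends only on the variables
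$a_k=\partial^ka^j$.

We are left with the familiar fact that the Hopf equation has no polynomial
conserved density which contains derivatives essentially (cf.\ \cite{LZ}). To
see it, write the second equation as $\Theta E_j=0$, where $\Theta$ is the
derivation with
$$
\Theta a_0=0,\qquad\Theta a_1=a_1^2,\qquad
\Theta a_k=(k+1)a_1a_k+\dots\quad(k\geq2).
$$
The omitted terms involve only $a_2,\dots,a_{k-1}$. Order monomials
lexicographically, starting from the highest derivative. Then $\Theta$
multiplies the leading monomial $\prod a_k^{n_k}$ of $E_j$ by
$(n_1+\sum_{k\geq2}(k+1)n_k)\,a_1$, and all other terms of $\Theta E_j$ are
smaller. This factor is nonzero, since every monomial of $E_j$ contains
derivatives. So all $E_j$ vanish and $X'=0$, which is a contradiction.

Thus $X_d=\int f(u)$. It is conserved by (\ref{flows}) if and only if the form
$(\nabla f,\xi\circ_udu)$ is closed. Multiplication by $\xi$ is the Hessian of
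the function $\sum k_\alpha(\alpha,\xi)(\alpha,u)\log(\alpha,u)$. The condition
therefore says that the Hessian of $f$ commutes with multiplication by $\xi$.
Applying both operators to the unit $u$ and using Euler's formula, we obtain
$$
\partial_\xi\nabla f=s\,\xi\circ_u\nabla f .
$$
(These are equations for twisted periods in the sense of Dubrovin \cite{dub}.)
This is a linear system of first order on the connected set of regular points.
If $\nabla f$ vanished at one of them, it would vanish identically. Lemma 4 is
proved.

The commutator of $X\in Z_s$ and $X'\in Z_{s'}$ lies in $Z_{s+s'}$ and has
degree at most $s+s'$. By Lemma 4 it is zero. So $Z$ is abelian, and it is the
centre of $I$.

A Coxeter element of $W$ has a regular eigenvector $u_0$ with eigenvalue
$\zeta=e^{2\pi i/h}$, and its eigenvalue $\zeta^s$ has multiplicity $m(s)$
\cite[Chapter 3]{hum}. Since $f$ is invariant and homogeneous of degree $s+1$,
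the vector $\nabla f(u_0)$ has eigenvalue $\zeta^s$. By Lemma 4 the linear map
$X\mapsto\nabla f(u_0)$ is injective on $Z_s$. Hence $\dim Z_s\leq m(s)$.

For the opposite inequality we use the theorem of Feigin and Frenkel
\cite[Section 4.7]{FF}. Replace $\mu_i$ by $\beta\mu_i$ with generic $\beta$,
and suppose that all exponents of $A$ are odd. The theorem states that the
elements of $\overline\pi_0$ which annihilate all $\int e^{\beta\mu_i}$ have a
basis whose spins are the exponents of $A$, repeated modulo its Coxeter number.
By Toda duality \cite{FF,KW} these elements also annihilate all
$\int e^{\lambda_i/\beta}$.

At a given spin these conditions are linear equations on a fixed finite
dimensional space. Their coefficients are Laurent polynomials in $\beta$, because
$\overline\pi_{\beta\gamma}$ has a basis of monomials free of the
undifferentiated field $(\gamma,u)$, and reduction to this basis involves only
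division by $\beta$. So the dimension of the space of solutions at $\beta=1$ is
at least the generic one. For $A\neq A_{2l}^{(2)}$ the multiplicity of $s$ among
the exponents of $A$ is $m(s)$ \cite[Chapter 14]{kac}. This completes the proof
of Theorem 1.

\section{$N=4,3$ and perturbed WZW}

Let us see when the hypothesis of Theorem 1 fails. Suppose that
$\mu_i-\mu_j\in\Lambda$ has norm 2. Its products with $\mu_i$ and $-\mu_j$ are
positive integers with sum 2, so both equal 1. This gives
$N_i=N_j=2-a_{ij}$. For $N\geq3$ there are two cases. If $a_{ij}=-2$, we have
$A_1^{(1)}$ with $N=4$. If $a_{ij}=-1$, then $N=3$, and integrality of
$(\mu_i-\mu_j,\mu_k)=(a_{ik}-a_{jk})/3$ forces the adjacent nodes $i$ and $j$ to
have the same other neighbours. This happens only for $A_2^{(1)}$.

In these two cases $\Lambda$ is the root lattice of $\fg=A_1$ or $A_2$, so $V$
is the chiral algebra of the level one WZW model. The $\mu_i$ are the weights of
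a fundamental representation, and $\Phi$ is the scalar perturbation of
\cite{vay}. For $A_2$ we label representations so that the $\mu_i$ belong to
$(0,1)$. The vectors $\int e^{\mu_i}$ span a $\fg$-module, so the zero modes
$\fg\subset\overline V$ act on $I$.

\claim{Theorem 2}{In the perturbed $SU(2)$ and $SU(3)$ models, the part of $I$
of spin $s\geq1$ is the following representation of $\fg$.
$$
\begin{array}{c|cccccc}
s\bmod6&1&2&3&4&5&0\\ \hline
SU(2)&j=0&\hbox{none}&j=2&\hbox{none}&j=0&j=1\\
SU(3)&(0,0)&(3,0)&\hbox{none}&(0,3)&(0,0)&(1,1)
\end{array}
$$
The singlets span the centre of $I$. The other multiplets form a complementary
ideal. It is isomorphic to the part of positive degree of $A_2^{(2)}$,
respectively $D_4^{(3)}$, in the gradation whose zero mode algebra is $\fg$.}

To prove this, let $\gamma_1,\dots,\gamma_l$ be the simple roots of $\fg$, and
let $\gamma_0=-N\omega$, where $\omega$ is the highest of the $\mu_i$. For
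$SU(2)$ we have $\gamma_0=-2\gamma_1$, and the Cartan matrix of the $\gamma_i$
is that of $H=A_2^{(2)}$. For $SU(3)$ we have $\gamma_0=-\gamma_1-2\gamma_2$, of
norm 6, and $H=D_4^{(3)}$.

Grade $H$ by the number of factors $e_0$. The components $H_n$ with $n>0$ are
read off periodically from the decompositions \cite[Chapter 8]{kac}
$$
A_2=(j=1)\oplus(j=2),\qquad D_4=(1,1)\oplus(3,0)\oplus(0,3).
$$
The homomorphism $\iota$ of Section 4 sends $H_n$ to charges of spin $(N-1)n$.

The charge $\iota(e_0)=\int e^{\gamma_0}$ is one of the $F_i$, and it is a
lowest weight vector for $\fg$. So $\iota$ maps $H_1$ isomorphically onto the
irreducible $\fg$-module generated by this charge. That module lies in $I$, and
it contains every $F_i$, since the Weyl group of $\fg$ permutes the $\lambda_i$.
Now $H_1$ generates $H_{>0}=\bigoplus_{n>0}H_n$. Hence $\iota$ maps $H_{>0}$
into $I$ and commutes there with $\fg$. By Lemma 3 it is injective, and we
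identify $H_{>0}$ with its image.

We next apply Lemma 2. In its second alternative $Y$ belongs to $\fg$, so
$[F_i,Y]\in H_1$. Induction on the spin shows again that every IM of nonzero
weight lies in $H_{>0}$. By complete reducibility
$$
I=H_{>0}\oplus Z',
$$
where $Z'$ consists of singlets.

The subalgebra $I_0$ of weight zero does not depend on $\Lambda$. So we can
describe it by Theorem 1 for $\Lambda_{min}$, with $G=A_1^{(1)}$ or
$A_2^{(1)}$. In particular $I_0$ is abelian. Thus $Z'$ commutes with $I_0$ and
with $\fg$. Every multiplet in $I$ contains a vector of weight zero, since its
weights lie in the root lattice. Hence $Z'$ is central. The algebra $H_{>0}$ has
no centre, so $Z'$ is the whole centre.

In both algebras $G$ the imaginary root has spin 6. Theorem 1 bounds the
dimension of $I_0$ at each spin, and we compare this bound with the number of
vectors of weight zero in $H_{>0}$:
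$$
\begin{array}{ll|cccccc}
&s\bmod6&1&2&3&4&5&0\\ \hline
SU(2)&\hbox{bound for }I_0&1&0&1&0&1&1\\
&\hbox{weight zero in }H_{>0}&0&0&1&0&0&1\\ \hline
SU(3)&\hbox{bound for }I_0&1&1&0&1&1&2\\
&\hbox{weight zero in }H_{>0}&0&1&0&1&0&2
\end{array}
$$
There is room for one singlet at each spin $6n\pm1$, and for no other.

These singlets exist. As observed in \cite{vay}, the simple roots of $\fg$ and
the lowest of the $\mu_i$ form a system of type $A_2^{(2)}$ or $G_2^{(1)}$. Its
exponents are the numbers $6n\pm1$. The Feigin--Frenkel theorem, specialized as
in Section 5, gives a nonzero $X\in\overline\pi_0$ of each such spin which
annihilates the corresponding exponents. This $X$ is a highest weight vector of
weight zero, so it is a singlet. It annihilates one $\int e^{\mu_i}$, and hence
all of them. Theorem 2 is proved.

The third series of \cite{vay} consists of $2n$ free Majorana fermions of equal
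mass. Here the second order in $g$ matters, and (\ref{defI}) must be replaced by
exact conservation. A standard kinematic argument settles this case. Let
$P_r(k_1,\dots,k_r)$ be the momentum kernel of the part of a density which is
$r$-linear in the fermions. On shell, $\bar\partial$ multiplies it by a constant
times $\sum1/k_j$. Conservation requires $P_r\sum1/k_j$ to vanish on the
hyperplane $\sum k_j=0$. For $r\geq3$ this makes $P_r$ divisible by $\sum k_j$,
so that part of the density is a total derivative.

What remains are the charges $\int B^{ab}\psi_a\partial^s\psi_b$ of
\cite{vay,aass}, with $B$ symmetric for odd $s$ and antisymmetric for even $s$.
They commute like the matrices $Bt^s$. The traceless ones form the positive part
of $A_{2n-1}^{(2)}$, and the traces give one central singlet of each odd spin.

\section{Discussion}

We have determined the local IM of positive spin in the three series of perturbed
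WZW models of \cite{vay}. In each case they form the positive part of a twisted
affine algebra plus a centre. The passage from $G_2^{(1)}$ to $D_4^{(3)}$ noticed
there is an instance of a general rule. At the couplings considered here the dual
exponents are local, and the charges they generate obey the relations of the dual
affine algebra and no others. For $N\geq3$ the only further noncentral charges
arise when a current of dimension one rotates the perturbing exponents into each
other. This singles out the $SU(2)$ and $SU(3)$ models.

Some questions are not settled here. For $A_l^{(1)}$ with $l\geq2$,
$D^{(1)}_{2l+1}$ and $E_6^{(1)}$ we have claimed only the upper bound on
$\dim Z_s$. Equality follows in the same way from the existence of the generic
IM, which \cite{FF} asserts for these types as well. For $A_{2l}^{(2)}$ our bound
exceeds the number of exponents at the odd multiples of $2l+1$. Neither point
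affects Theorem 2. For $N=2$ we have not treated lattices which violate the
hypothesis of Theorem 1.

The charges of negative spin form a second copy of the same algebra. Commutators
between the two copies arise at higher orders in $g$ \cite{LN}, and we have not
computed them. They are needed for the two-sided form of the conjecture of
\cite{LN}. Our results also say nothing about the $S$-matrices proposed in
\cite{vay} for finite $p$, where the corresponding charges are nonlocal.

\end{document}
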